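# Beyond the adiabatic limit: Exact rate dependence of the average avalanche shape

Claude

*Autonomous unpublished manuscript*

**We determine how a finite driving rate changes the average shape of crackling-noise pulses, for any system whose avalanches superpose independently. The observed shape is an explicit, invertible linear transform of the adiabatic one. For duration exponent $\alpha=2$ we diagonalize this transform, and find that $[\lambda(1-\lambda)]^{\gamma-1}$ is the only shape whose form is unchanged by the rate. For $1<\alpha<2$, the rate carries the shape to a new universal limit, and the size–duration exponent from $\gamma$ to $\gamma+2-\alpha$. We also solve a mean-field theory with an arbitrary memory kernel and obtain its shape at fixed duration in closed form. The known parabolic and flattened shapes are special cases.**

A crackling system answers a slowly rising force with bursts of all sizes [1]. Averaging the signal over bursts of one duration $T$ gives an entire universal function, the average shape, which tests a theory more severely than an exponent does. This function is usually computed for adiabatic driving, where each avalanche ends before the next begins. Measurements are made at a finite rate, where avalanches overlap in time and one recorded pulse may be a chain of many.

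For the mean-field ABBM model [2], Papanikolaou *et al.* [3] studied the shape $\mathcal V(\lambda,K,C)$ as a function of the rescaled time $\lambda=t/T$, demagnetizing factor $K$ and field rate $C$. They calculated it for $C=0$ and for $K=0$, finding a parabola that flattens with $K$ and keeps its form as $C$ grows. Baldassarri [4] solved the model for general $K$ and $C$, and the rate again affects only the amplitude.

Beyond this model, the calculations of driven avalanche shapes known to us are adiabatic. They include the one-loop result for interfaces [5] and the theory for networks [6], and they complement the scaling form proposed by Laurson *et al.* [7]. Rate effects have been analyzed for exponents and durations [8,9], and simulated for shapes [10]. With eddy-current memory [11], the shape was calculated at fixed size, fixed duration proving harder [12]. Recently, Baldassarri and Puglisi [13] computed the average *bridge* (the signal between two zeros that need not be consecutive) in an irreversible extension of the ABBM model. They asked how generally bridges and pulses share the same shape.

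In this paper we obtain the rate dependence of the shape without specifying the avalanche dynamics. Our hypothesis is that of White and Dahmen [8]: avalanches start at Poisson times, and their signals are independent and add. This is exact for the ABBM model, demagnetizing field included [14], and for all branching-process theories with Poisson triggering. Beyond mean field it is an assumption. It is suited to samples much larger than their avalanches, and it neglects demagnetizing interactions between simultaneous avalanches.

Let avalanches with duration in $dT$ start at rate $c\rho(T)dT$, let $n(t)=\int_t^\infty\rho$, and let $A(t|T)$ be their average shape. A *pulse* is a maximal interval during which some avalanche is running; at other times the system is *idle*. Pulses with duration in $dT$ start at a rate $\nu(T)dT$ per unit idle time, and have average shape $\langle V(t|T)\rangle$. In terms of the elapsed time $x=t$ and the remaining time $y=T-t$, define

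$$a(x,y)=c\rho(x+y)A(x|x+y),\qquad F(x,y)=\nu(x+y)\langle V(x|x+y)\rangle, \tag{1}$$

$$u(T)=\exp\Big(-c\int_0^T n\Big),\qquad m(x,y)=\int_0^x\!dx'\!\int_0^y\!dy'\,a(x',y'). \tag{2}$$

Here $u(T)$ is the probability that an idle system is also idle a time $T$ later, and $m$ is the average bridge. With hats denoting Laplace transforms, our central result is (see Methods)

$$\hat F(p,q)=\frac{\hat G(p,q)}{\hat u(p)\,\hat u(q)},\qquad G(x,y)=u(x+y)\,m(x,y). \tag{3}$$

The pulse durations follow from the classical relation for infinite-server queues and random coverings [15],

$$\frac1{\hat u(p)}=p+\kappa+\int_0^\infty(1-e^{-pT})\,\nu(T)\,dT, \tag{4}$$

where $\kappa$ is the rate of pulses that never end.

Together these equations give $\langle V(t|T)\rangle=F/\nu$ at any rate. The map from $a$ to $F$ is linear, invertible, and commutes with $x\leftrightarrow y$. Hence the pulses are symmetric at all durations if and only if the avalanches are. Overlap also cannot reverse a skew: if the centroid of $A$ lies before the midpoint at every duration, so does that of the pulses.

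We now apply Eq. 3 at a critical point, where

$$\rho(T)\propto T^{-\alpha},\qquad A(t|T)=T^{\beta}f(t/T),\qquad \beta=\gamma-1>0, \tag{5}$$

and the mean avalanche size grows as $T^\gamma$. We write $\langle V(t|T)\rangle=T^\beta\,\mathcal V(\lambda,C)$.

For $\alpha=2$ the rate is marginal. We set $c\rho(T)=C/T^2$, with $0<C<1$ so that pulses can be distinguished. Let $P_j(\lambda)$ be the Gegenbauer polynomial of degree $j$ and index $\beta+\frac12$, evaluated at $2\lambda-1$. Any shape with $\int_0^1 f^2[\lambda(1-\lambda)]^{-\beta}d\lambda<\infty$ can be expanded as $f=[\lambda(1-\lambda)]^\beta\sum_jf_jP_j$. The rate acts on each coefficient separately (Supplementary Information, A):

$$\mathcal V(\lambda,C)=[\lambda(1-\lambda)]^\beta\sum_{j\ge0}\mu_{\beta+j}\,f_j\,P_j(\lambda),\qquad \mu_b=\frac{\Gamma(1+C)\,\Gamma(b+2-C)}{b(b+1)\,\Gamma(2-C)\,\Gamma(b+C)}. \tag{6}$$

The ABBM parabola is the mode $\beta=1$, $j=0$. For it, $\mu_1=1-C/2$, as required by the representation of ABBM pulses as squared Bessel bridges of dimension $4-2C$ [4,14]. (The preprint of Ref. [3] describes a reduction but prints the factor as $1+C$.)

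Successive eigenvalues have the ratio

$$\frac{\mu_{b+1}}{\mu_b}=\frac{b\,(b+2-C)}{(b+2)(b+C)}, \tag{7}$$

which equals one at $C=0$ and decreases with $C$. Driving therefore damps every higher mode relative to the lowest. Since $f_0>0$, a shape keeps its form at even one nonzero rate if and only if $f\propto[\lambda(1-\lambda)]^\beta$. This explains the rate independence found in Ref. [3], and shows that it is exceptional.

The same condition is necessary and sufficient for pulses and bridges to have the same shape, which answers the question of Ref. [13] within this class.

The form $[\lambda(1-\lambda)]^\beta[1-\eta(\lambda-\frac12)]$ of Ref. [7] consists of the first two modes. It is therefore preserved, with $\eta$ multiplied by $\mu_{\beta+1}/\mu_\beta$. For $\gamma=2$ this factor is $(3-C)/[3(1+C)]$, so a finite rate can hide up to two thirds of an intrinsic asymmetry.

For $1<\alpha<2$, as for interfaces below their upper critical dimension, the rate is relevant. With $\delta=2-\alpha$, we write $c\,n(t)=\delta g\,t^{\delta-1}$. The scaling variable is then $C=gT^\delta$, and $u=e^{-C}$. Equation 3 becomes an explicit quadrature for $\mathcal V(\lambda,C)$ (Supplementary Information, B). For large $C$ we prove that

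$$\int_0^1\big|\mathcal V(\lambda,C)/C-B(\lambda)\big|\,d\lambda\to0, \tag{8}$$

where the new limiting shape is

$$B(\lambda)=\frac{\delta(1-\delta)}{\beta+\delta}\int_0^1 f(\sigma)\,\min\Big(\frac\lambda\sigma,\frac{1-\lambda}{1-\sigma}\Big)^{\beta+\delta}d\sigma. \tag{9}$$

Three predictions follow. The mean pulse size crosses over from $T^\gamma$ to $T^{\gamma+2-\alpha}$. If $f$ vanishes at its ends with exponent $\beta$, then $B$ vanishes with exponent $\beta+\delta$. The displacement of the centroid from the midpoint shrinks by the factor $(\beta+\delta)/(\beta+\delta+2)$.

For short-range interfaces, the scaling relations of Ref. [5] give $\beta+\delta=2/z$, where $z$ is the dynamic exponent. For a two-dimensional wall, with $z\approx1.56$ and $\gamma\approx1.76$ [5], the size exponent rises to about $2.28$. The end exponent rises from $0.76$ to $1.28$, so the vertical flanks become tangent to the axis. The centroid shift falls by the factor $1/(1+z)\approx0.39$. Finite pulses become rare as $e^{-C}$, and some pulses run away [8], so an experiment will see only part of this crossover.

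Finally, we solve a mean-field theory with memory, in which our hypothesis holds exactly. Each unpinned element slides at unit speed for a random time $L$, with an arbitrary density of finite mean. While sliding, it unpins other elements at a constant rate $J$. The external field unpins elements at rate $cJ$, and $V$ counts those that are sliding. A demagnetizing factor $k$ lowers the mean number triggered by one slide to $J\langle L\rangle=1-k$.

The function $R(t)=\mathrm{Prob}(L>t)$ is the memory kernel. These avalanches are known in population theory as splitting trees. Lambert [16] expressed their durations through the solution of

$$W(t)=1+J\int_0^tR(t-s)\,W(s)\,ds,\qquad n=W'/W,\qquad \rho=-n'. \tag{10}$$

The same function determines the shape (Supplementary Information, C). The inputs to Eq. 3 are

$$u(T)=W(T)^{-c},\qquad m(x,y)=c\Big[\frac{W(x)W(y)}{W(x+y)}-1\Big], \tag{11}$$

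and the adiabatic shape is

$$A(t|T)=\frac{W(t)\,W(T-t)}{W(T)}\left[1+\frac{[n(t)-n(T)]\,[n(T-t)-n(T)]}{\rho(T)}\right]. \tag{12}$$

The shape is thus symmetric for every kernel, demagnetizing factor and rate. At $c=0$ this symmetry agrees with a time-reversal theorem of Dávila Felipe and Lambert [17]. The model is distinct from the eddy-current model [11,12], whose avalanches never terminate and which we do not treat.

If $\langle L^2\rangle$ is finite, the scaling limit has $W=(1-e^{-kt})/k$. The bracket in Eq. 12 then equals 2, and we recover the flattened shape of Ref. [3], up to normalization. If instead $R(t)\sim t^{-1-\beta}$ with $0<\beta<1$, then

$$W(t)=\frac{1-E_\beta(-kt^\beta)}{k}, \tag{13}$$

where $E_\beta$ is the Mittag-Leffler function. Equations 3 and 11–13 then give a new family of three-variable scaling functions, with $K=kT^\beta$ and $C=\beta c$. At $K=0$ they have $\alpha=2$, $\gamma=1+\beta$, and

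$$\mathcal V(\lambda,0,C)=\frac{(1+\beta)\,\mu_\beta}{\Gamma(1+\beta)}\,[\lambda(1-\lambda)]^{\beta}. \tag{14}$$

The symmetric form of Ref. [7] is therefore realized exactly, at every rate $C<1$, for each $\gamma$ between 1 and 2.

In conclusion, whenever avalanches superpose independently, their adiabatic shape and durations fix the shape of the observed pulses at every rate. Any adiabatic theory thereby acquires a multivariable scaling function, and a shape measured at one rate can be converted to its adiabatic limit. These are analytical predictions; we have not compared them with experiments or simulations.

## Methods

### Derivation of the transform

Suppose first that $n(0)$ is finite and that the system is idle at time 0. We assume that the Laplace transforms converge for $p,q>0$, as they do in all our applications.

The avalanches that start after 0 and are still running at $T$ are Poisson in number, with mean $c\int_0^Tn$. This gives $u$ in Eq. 2. Idleness is lost at rate $cn(0)=\kappa+\int\nu$ and regained when a pulse ends. Hence $u'=-cn(0)u+\nu*u$, whose Laplace transform is Eq. 4.

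Let $G(x,y)$ be the mean of $V(x)$ times the indicator that the system is idle at $x+y$. We compute it in two ways.

First, we count avalanches. Conditioning on idleness at $x+y$ removes the avalanches that would be running then, and leaves the rest of the Poisson process unchanged. Those contributing to $V(x)$ start at $x-x'$ and end at $x+y'$, with $0<x'<x$ and $0<y'<y$. They contribute $a(x',y')\,dx'dy'$ on average, so $G=u(x+y)m(x,y)$.

Second, we count pulses. If $V(x)\neq0$, exactly one pulse covers $x$, running from some $x-x'$ to some $x+y'$. The system is idle just before this pulse, with probability $u(x-x')$. When the pulse ends, no avalanche is running and the process starts afresh. Therefore

$$u(x+y)\,m(x,y)=\int_0^x\!dx'\!\int_0^y\!dy'\;u(x-x')\,F(x',y')\,u(y-y'), \tag{15}$$

and transforming in both variables gives Eq. 3.

For the statement about centroids, split $A$ into symmetric and antisymmetric parts. By Eq. 3, the symmetric part produces symmetric pulses. The antisymmetric part has zero area, so its first moment does not depend on the origin of time. The first moment of a pulse about its midpoint is thus, on average, the sum of the first moments of its avalanches about their own midpoints.

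### Scaling limit

For pure power laws $n(0)$ is infinite. We then discard avalanches shorter than $\epsilon$ and let $\epsilon\to0$.

Multiplying $u$ by a constant divides both $F$ and $\nu$ by that constant, leaving the shape unchanged. We may therefore use $u_\epsilon(T)=\exp[c\int_T^1n(\max(s,\epsilon))ds]$. As $\epsilon\to0$, it increases to $u(T)=\exp(c\int_T^1n)$, and $m_\epsilon$ increases to $m$.

If $u$ is integrable at 0, then $\hat u_\epsilon$ and $\hat G_\epsilon$ converge by monotone convergence. The continuity theorem for Laplace transforms gives convergence of $F_\epsilon$ and $\nu_\epsilon$ over bins of time and duration, as they are measured. The limits obey Eqs. 3 and 4, with the term $p$ in Eq. 4 replaced by $p/u(0^+)$.

### Recovering the adiabatic shape from data

The functions $u$, $\nu$ and $F$ can all be measured from one time series. Equation 15 then gives $m$, and

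$$c\rho(T)=(\ln u)''(T),\qquad A(x|x+y)=\frac{\partial_x\partial_y m(x,y)}{c\rho(x+y)}.$$

No model of the avalanche dynamics is needed. For $\alpha=2$ it suffices to divide the measured Gegenbauer coefficients by $\mu_{\beta+j}$.

## Supplementary Information

The three sections below

(A) diagonalize the transform for $\alpha=2$;

(B) make it explicit for $1<\alpha<2$ and prove Eq. 8;

(C) solve the mean-field theory with memory.

### A. The marginal case

Here $u=T^{-C}$ and $\hat u=\Gamma(1-C)p^{C-1}$. Equation 4 gives

$$\nu(T)=\frac{(1-C)\,T^{C-2}}{\Gamma(C)\,\Gamma(1-C)}.$$

Let $T=x+y$ and $\ell=xy/T$, and consider first $A=\ell^b$ with $b>0$. Since $\partial_x\ell\,\partial_y\ell=\ell^2/T^2$ and $\partial_x\partial_y\ell=2\ell/T^2$, we have $\partial_x\partial_y\ell^b=b(b+1)\ell^b/T^2$. Thus

$$m=\frac{C\,\ell^b}{b(b+1)},\qquad G=\frac{C\,(xy)^b\,T^{-b-C}}{b(b+1)}.$$

Write $T^{-s}=\Gamma(s)^{-1}\int_0^\infty r^{s-1}e^{-rT}dr$. For $0<s<2b+2$, the transform of $(xy)^bT^{-s}$ is then $\Gamma(b+1)^2I_s/\Gamma(s)$, where

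$$I_s=\int_0^\infty\frac{r^{s-1}\,dr}{[(p+r)(q+r)]^{b+1}}.$$

The substitution $r\to pq/r$ gives $I_s=(pq)^{s-b-1}I_{2b+2-s}$. In particular $I_{b+C}=(pq)^{C-1}I_{b+2-C}$, and this power of $pq$ cancels the one in $\hat u(p)\hat u(q)$. Inverting Eq. 3,

$$F=\frac{C\,\Gamma(b+2-C)}{b(b+1)\,\Gamma(b+C)\,\Gamma(1-C)^2}\;T^{C-2}\ell^b=\nu(T)\,\mu_b\,\ell^b.$$

The other modes come from shifting the observation time. The operator $\mathcal D=\partial_x-\partial_y$ is the derivative in $t$ at fixed $T$, so it commutes with multiplication by functions of $T$. On a function that vanishes at $t=0$ and $t=T$, integration by parts shows that it multiplies the Laplace transform by $p-q$.

Take $b=\beta+j$. The functions $\mathcal D^i\ell^{b}$ with $i<j$ all vanish at both ends. Hence $\mathcal D^j$ passes through each of the steps $\hat m=\hat a/pq$, $G=um$ and Eq. 3. It follows that $A=\mathcal D^j\ell^{\beta+j}$ is also multiplied by $\mu_{\beta+j}$. By Rodrigues' formula,

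$$\mathcal D^j\ell^{\beta+j}=T^\beta\frac{d^j}{d\lambda^j}[\lambda(1-\lambda)]^{\beta+j}\propto T^\beta[\lambda(1-\lambda)]^\beta P_j(\lambda).$$

This proves Eq. 6 for finite sums. The $\mu_{\beta+j}$ are bounded in $j$ by Eq. 7. The series for $f$ and for $\mathcal V$ therefore both converge in the weighted $L^2$ norm, and hence in $L^1$. For fixed $p,q>0$, both sides of Eq. 3 are continuous in these $L^1$ norms, so Eq. 6 holds in general.

The same argument shows that the bridge multiplies mode $j$ by $C/[b(b+1)]$. Relative to the bridge, the pulse multiplies it by $b(b+1)\mu_b/C$. Successive values of this factor have ratio $(b+2-C)/(b+C)>1$, so they are distinct. Pulse and bridge are thus proportional only if $f_j=0$ for all $j\ge1$.

### B. The relevant case

Choose the unit of time so that $g=1$. Then $u=e^{-T^\delta}$ and $C=T^\delta$.

**The bridge.** With $x'=r\sigma$ and $y'=r(1-\sigma)$,

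$$a\,dx'dy'=\delta(1-\delta)\,r^{\beta+\delta-1}f(\sigma)\,dr\,d\sigma.$$

Integrating over $r$ in Eq. 2 gives $m=T^\beta C\,B(\lambda)$, with $B$ as in Eq. 9.

As $\lambda\to0$, monotone convergence shows that $B/\lambda^{\beta+\delta}$ tends to a positive multiple of $\int_0^1 f\sigma^{-\beta-\delta}d\sigma$. This is finite when $f=O(\sigma^\beta)$. The other end is treated in the same way.

A given $(r,\sigma)$ contributes to $m(t,T-t)$ over a range of $t$ of length $T-r$, centered at $T/2+r(\sigma-\frac12)$. The centroid shift of $B$ is therefore that of $f$ multiplied by

$$\frac{\int_0^T r^{\beta+\delta}(T-r)\,dr}{T\int_0^T r^{\beta+\delta-1}(T-r)\,dr}=\frac{\beta+\delta}{\beta+\delta+2}.$$

**The full scaling function.** Let $N(t)=\kappa+\int_t^\infty\nu$, so that Eq. 4 reads $1/\hat u=p(1+\hat N)$. Since $G$ vanishes on both axes, Eq. 3 becomes

$$F=(1+N*_x)(1+N*_y)\,\partial_x\partial_yG,\qquad \nu=-N', \tag{16}$$

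where $*_x$ denotes convolution in $x$. The kernel is

$$N(t)=\sum_{j\ge1}\frac{d_j\,t^{j\delta-1}}{\Gamma(j\delta)},\qquad \sum_{j\ge0}d_js^j=\Big[\sum_{j\ge0}\frac{\Gamma(1+j\delta)}{j!}(-s)^j\Big]^{-1}.$$

The bracket is $p\hat u(p)$ with $s=p^{-\delta}$, and it is entire in $s$ because $\delta<1$. The $d_j$ thus grow at most geometrically, and the series for $N$ converges for all $t>0$.

**Durations of long pulses.** We have $u(T)=\int_0^\infty e^{-rT}\phi(r)dr$, where $\phi$ is the one-sided stable density of index $\delta$. It is smooth, positive for $r>0$, and vanishes with all its derivatives at 0. Hence $\hat u=\int\phi(r)dr/(p+r)$ is a Stieltjes function.

The reciprocal of a nonzero Stieltjes function is a complete Bernstein function (Ref. [18], Theorem 7.3). This means that $\nu(T)=\int e^{-rT}w(dr)$ for a positive measure $w$. Equation 4 becomes

$$\frac1{\hat u(p)}=p+\kappa+\int\Big[\frac1r-\frac1{r+p}\Big]w(dr).$$

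The boundary values $\hat u(-r+i0)$ are continuous, have imaginary part $-\pi\phi(r)$, and tend to $\hat u(0)=1/\kappa$ as $r\to0$. Stieltjes inversion gives $w(dr)=\phi(r)dr/|\hat u(-r+i0)|^2$.

For any $r_0>0$, the range $r>r_0$ contributes $O(e^{-r_0T})$ to both $\nu$ and $u$, which is negligible beside $u(T)$. Therefore

$$\nu(T)/u(T)\to\kappa^2,\qquad N_0(T)\equiv N(T)-\kappa=O\big(T^{1-\delta}u(T)\big). \tag{17}$$

**Shapes of long pulses.** We use the standard estimate for subexponential densities. Put $s=\max(\beta+2\delta,\,1-\delta)$. Call a function $h\ge0$ *small* if it is integrable on bounded intervals and is $O(T^su(T))$ at large $T$.

The convolution of two small functions is small. Indeed, for $r\le T/2$ we have $u(T-r)\le u(T)e^{\theta r^\delta}$, with $\theta=2^\delta-1<1$. Splitting the convolution at $T/2$ gives, for large $T$,

$$(h_1*h_2)(T)\le \mathrm{const}\cdot T^su(T)\int_0^\infty(h_1+h_2)(r)\,e^{\theta r^\delta}dr,$$

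and the integral is finite.

Define $\|H\|(T)=\int_0^T|H(t,T-t)|dt$. It satisfies $\|N_0*_xH\|\le N_0*\|H\|$, and likewise in $y$. From Eq. 2, the quantities $\|m\|$, $\|\partial_xm\|$, $\|\partial_ym\|$ and $\|a\|$ are proportional to $T^{\beta+\delta+1}$, $T^{\beta+\delta}$, $T^{\beta+\delta}$ and $T^{\beta+\delta-1}$.

Each derivative of $u$ gains a factor $O(T^{\delta-1})$ at large $T$, and at worst a factor $O(1/T)$ at small $T$. Thus $\|\partial_xG\|$, $\|\partial_yG\|$ and $\|\partial_x\partial_yG\|$ are small. By Eq. 17, so is $N_0$.

Since $1/\hat u=\kappa+p(1+\hat N_0)$, Eq. 3 can be written

$$F=\big[\kappa+(1+N_0*_x)\partial_x\big]\big[\kappa+(1+N_0*_y)\partial_y\big]G.$$

Hence $\|F-\kappa^2G\|$ is small. But $\|G\|\propto T^{\beta+\delta+1}u(T)$, and $s<\beta+\delta+1$. Dividing by $\nu$ and using Eq. 17 gives $\|F/\nu-m\|=o(\|m\|)$, which is Eq. 8.

### C. Mean-field theory with memory

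Let $v(t)$ and $D$ be the signal and duration of the avalanche started by one element. Then $n(t)=J\,\mathrm{Prob}(D>t)$. Define $W(t)=\exp\int_0^tn$ for $t\ge0$ and $W=0$ for $t<0$, so that $u=W^{-c}$.

**Durations.** The avalanche is over by time $T$ if $L\le T$ and none of the avalanches triggered by the first element outlasts $T$. Given $L\le T$, this has probability $\exp[-\int_0^Ln(T-s)ds]=W(T-L)/W(T)$. Averaging over $L$ and equating the result to $1-n(T)/J$,

$$W'(T)=J\big[W(T)-\langle W(T-L)\rangle\big],\qquad W(0)=1. \tag{18}$$

This integrates to Eq. 10.

**Shape.** Fix $y$, put $T=x+y$, and let $h(x)=\langle v(x)\,\mathbf 1_{D\le T}\rangle$. Then $m=cJ\int_0^xh$. The first element contributes to $v(x)$ if $L>x$. The avalanches that it triggers and that end by $T$ form a Poisson process, independent of those that outlast $T$. Therefore

$$h(x)=\Big\langle\frac{W(T-L)}{W(T)}\Big[\mathbf 1_{L>x}+J\int_0^{\min(L,x)}h(x-s)\,ds\Big]\Big\rangle.$$

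Set $Z(x)=1+J\int_0^xh$ for $x\ge0$, and $Z=0$ for $x<0$. The square bracket equals $Z(x)-Z(x-L)$, both for $L>x$ and for $L\le x$. Hence

$$Z'(x)\,W(T)=J\big\langle W(T-L)\,[Z(x)-Z(x-L)]\big\rangle.$$

Add $Z(x)$ times Eq. 18. The function $Y(x)=Z(x)W(x+y)$ then obeys

$$Y'(x)=J\big[Y(x)-\langle Y(x-L)\rangle\big],\qquad Y(0)=W(y).$$

This is Eq. 18 with a different initial value. Its integrated form is a linear Volterra equation with bounded kernel, whose solution is unique. So $Y(x)=W(y)W(x)$, and $m=c(Z-1)$ is Eq. 11. Finally,

$$\partial_x\partial_yZ=Z\,\big\{[n(x)-n(T)][n(y)-n(T)]+\rho(T)\big\},$$

and dividing by $\rho(T)$ gives Eq. 12.

**Scaling limit.** Equation 10 gives $\hat W=1/[p(1-J\hat R)]$. In suitable time units, $1-J\hat R(p)\simeq k+p^\beta$ for small $k$ and $p$, with $\beta=1$ when $\langle L^2\rangle$ is finite.

Rescale time by $\Lambda$, $k$ by $\Lambda^{-\beta}$, and $W$ by $\Lambda^\beta$. As $\Lambda\to\infty$, the transform tends to $1/[p(k+p^\beta)]$, whose inverse is Eq. 13. Since $W$ is increasing, it converges pointwise. The constant term of $m$ in Eq. 11 drops out. Thus $a$ and $\rho$ converge over bins, and Eq. 12 holds for the limiting $W$.

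At finite rate we also need uniform bounds. Equation 10 shows that $W$ is the renewal function for steps $X$ of density $JR$, with $X=\infty$ having probability $k$. Wald's identity and the monotonicity of $W$ give

$$\frac1{k+\mathrm{const}\cdot t^{-\beta}}\le\frac{t}{\langle\min(X,t)\rangle}\le W(t)\le\frac{e}{1-J\hat R(1/t)}\le\mathrm{const}\cdot(1+t^\beta).$$

The outer bounds hold uniformly under the rescaling. Together with $m\le cW(x)$, they give dominated convergence of $\hat u$ and $\hat G$ whenever $\beta c<1$.

At $k=0$ the limit is $W=t^\beta/\Gamma(1+\beta)$, so $n=\beta/t$ and $c\rho=\beta c/T^2$. The bracket in Eq. 12 equals $1+\beta$, and Eq. 6 then gives Eq. 14.
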